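\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2.5cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oG}{\overline G}
\newcommand{\oH}{\overline H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

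\title{Completeness of the quantum double ramification hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the commuting Hamiltonians of the quantum double ramification hierarchy of Buryak and Rossi form a complete system. For every cohomological field theory they freely generate a maximal commutative subalgebra of the Weyl algebra, and they act on each energy level of the Fock space with a cyclic vector. The first descendant Hamiltonian of the unit, taken alone, has no further integrals of motion in the algebra generated by local functionals. If the theory is generically semisimple, it has none in the whole Weyl algebra, and the same holds for every genuinely nonlinear Hamiltonian of the hierarchy. Semisimplicity cannot be dropped here: for a non-semisimple topological field theory, every finite set of Hamiltonians has additional nonlocal integrals of motion.
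\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

To a cohomological field theory (CohFT) of rank $N$, Buryak and Rossi \cite{BR16} attach a quantum field theory with $N$ bosonic fields on the circle, the \emph{quantum double ramification (qDR) hierarchy}. Its Hamiltonians $\oG_{\alpha,d}$, $1\le\alpha\le N$, $d\ge-1$, are generating series of integrals over double ramification cycles. They lie in the Weyl algebra $\cW$ of Symplectic Field Theory \cite{EGH00} and depend on a dispersion parameter $\eps$ and a quantization parameter $\hbar$. At $\hbar=0$ they give the DR hierarchy of \cite{Bur15a}. The main theorems of \cite{BR16} state that the Hamiltonians commute and that a recursion produces all of them from $\oG_{1,1}$.\\

Commutativity is one half of integrability. The other half is that the commuting family should be as large as possible. Let $\cA\subset\cW$ be the algebra of formal power series in $\eps$, $\hbar$ and the Hamiltonians. The theorem of \cite{BR16} is the inclusion of $\cA$ in the centralizer $Z(\oG_{1,1})$. In this paper we turn this inclusion into an equality, and we show where the equality fails.

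\begin{enumerate}
\item For every CohFT, the Hamiltonians are algebraically independent and $\cA$ is a maximal commutative subalgebra of $\cW$ (Theorem \ref{thm:max}). Each energy level of the Fock space is cyclic for their action, and the joint eigenspaces are one-dimensional (Theorem \ref{thm:fock}).
\item For every CohFT, a local functional commuting with $\oG_{1,1}$ is a linear combination of the Hamiltonians. More generally, $\cA$ is the centralizer of $\oG_{1,1}$ in the algebra generated by all local functionals (Theorem \ref{thm:local}).
\item For every generically semisimple CohFT,
\[
Z(\oG_{1,1})=\cA
\]
in the whole Weyl algebra, with no locality or growth condition on the coefficients. One can replace $\oG_{1,1}$ by any genuinely nonlinear Hamiltonian of the hierarchy (Theorem \ref{thm:single}).
\item For a topological field theory that is not semisimple, no finite subset of $\cA$ has centralizer $\cA$ (Theorem \ref{thm:sharp}). So (3) is false for general CohFTs, and in (1) infinitely many Hamiltonians can be needed.
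\end{enumerate}

The statements on centralizers in (1) and (2) survive the limits $\eps=0$, $\hbar=0$ and $\eps=\hbar=0$. Statement (3) survives the first two limits, but it fails in the third, already for the Hopf hierarchy. Thus either dispersion or quantization is enough to remove the extra integrals of motion. Among topological field theories, (3) and (4) give a complete answer. For a general CohFT that is not generically semisimple we do not obtain a criterion for the equality $Z(\oG_{1,1})=\cA$.\\

The closest earlier results concern local functionals in rank one or in the semisimple case. The polynomial conservation laws of KdV were classified in \cite{KMGZ70}. In rank one, a local functional commuting with a deformation of $\int u^3dx$ is determined by its part without derivatives \cite{LZ06,Bur15b}; this was recently applied to the quantum Intermediate Long Wave hierarchy in \cite{BHR26}. Completeness of the local conservation laws of the principal hierarchy of a semisimple Frobenius manifold is treated in \cite{DZ05}. The recursion of \cite{BR16} is studied further in \cite{BDGR20}. For the trivial CohFT, the Hamiltonians were diagonalized on the Fock space in \cite{Dub16} at $\eps=0$ and perturbatively in $\eps$ in \cite{RY21}; see also \cite{vIR24}. Theorem \ref{thm:fock} is an analogue, for an arbitrary CohFT, of the generation of the cohomology of Hilbert schemes of points by tautological classes \cite{LQW02} and of the full rank property of the stationary theory of the cap \cite{OP06}.\\

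Section \ref{sec:setting} fixes the setting. In Section \ref{sec:max} we reduce maximality to a moment problem for Laurent polynomials with values in a Frobenius algebra. Section \ref{sec:single} deals with a single Hamiltonian. There we show that all its integrals of motion are fixed by an anti-involution, so that they commute with each other, as in Gelfand's trick. Section \ref{sec:examples} contains examples and counterexamples. Two lemmas, on cut-and-join operators and on uncoupled KdV equations, are proved in the appendices.

\section{The Weyl algebra and the Hamiltonians}\label{sec:setting}

\subsection{The Weyl algebra and its limits}

Let $V$ be a complex vector space with basis $e_1,\ldots,e_N$ and a nondegenerate symmetric form $\eta$. Repeated Greek indices are summed. As in \cite{EGH00,BR16}, the Weyl algebra is
\[
\cW:=\C[p^*_{k>0}][[p^*_{k\le0},\eps,\hbar]],\qquad
f\star g:=f\exp\Bigg(\sum_{k>0}i\hbar k\,\eta^{\alpha\beta}\overleftarrow{\frac{\d}{\d p^\alpha_k}}\,\overrightarrow{\frac{\d}{\d p^\beta_{-k}}}\Bigg)g .
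\]
We put $\{f,g\}:=\hbar^{-1}(f\star g-g\star f)$ and say that $f$ and $g$ commute if $\{f,g\}=0$. The centralizer of a subset $S$ is denoted by $Z(S)$.

Both operations descend to the quotients by $\eps$, by $\hbar$, or by both. This gives four settings, which we call
\[
\mathrm{qDR},\qquad \mathrm{qDR}_{\eps=0},\qquad \mathrm{DR},\qquad \mathrm{DR}_{\eps=0}.
\]
Unless we say otherwise, $\cW$ is any of the four algebras, and $\Bbbk$ is the corresponding ring of parameters $\C[[\eps,\hbar]]$, $\C[[\hbar]]$, $\C[[\eps]]$ or $\C$. The last of the four algebras is also denoted by $\cP$. Its bracket is
\[
\{f,g\}_0=\sum_{k\in\Z}ik\,\eta^{\alpha\beta}\frac{\d f}{\d p^\alpha_k}\frac{\d g}{\d p^\beta_{-k}}.
\]

The \emph{momentum} of a monomial is the sum of the subscripts of its $p$-variables. Every formal sum of monomials of one fixed momentum belongs to $\cW$. We write $\cW_0$ for the part of momentum zero. If $f$ commutes with an element of $\cW_0$, then so does each momentum component of $f$. The substitution $\sigma\colon p^\alpha_k\mapsto p^\alpha_{-k}$ is an anti-involution of $\cW_0$, so
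\begin{equation}\label{eq:sigma}
\sigma\{f,g\}=-\{\sigma f,\sigma g\}.
\end{equation}
We assign \emph{weight} $1$ to $p^\alpha_k$ and $\eps$, and weight $2$ to $\hbar$. The product $\star$ respects weights. Any $f\in\cW$ decomposes as
\[
f=\sum_{l,j,n\ge0}\eps^l\hbar^jf_{l,j,n},\qquad f_{l,j,n}\in\cP\text{ homogeneous of degree }n.
\]

Let $p_k:=p_k^\alpha e_\alpha$, $z:=e^{ix}$, $u:=\sum_kp_kz^k$ and $u_k:=\d_x^ku$. The symbol $\int(\cdot)\,dx$ means the coefficient of $z^0$. Let $\cL\subset\cP$ be the span of the elements $\int u^{\alpha_1}_{k_1}\cdots u^{\alpha_n}_{k_n}dx$, $n\ge1$. We call $f\in\cW$ \emph{local} if all $f_{l,j,n}$ lie in $\C\oplus\cL$. The quantum local functionals of \cite{BR16} are local in this sense. We call $f$ \emph{multilocal} if each of its weight components is a finite sum of $\star$-products of local elements.

\subsection{The Hamiltonians}

Let $c_{g,n}\colon V^{\otimes n}\to H^{even}(\oM_{g,n};\C)$ be a CohFT with metric $\eta$ and unit $e_1$. The formula $\eta(ab,c)=c_{0,3}(a\otimes b\otimes c)$ makes $V$ a commutative Frobenius algebra. The Hamiltonians are $\oG_{\alpha,-1}:=\eta(e_\alpha,p_0)$ and, for $d\ge0$,
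\begin{equation}\label{eq:G}
\oG_{\alpha,d}:=\sum_{\substack{g\ge0,\ n\ge1\\2g-1+n>0}}\frac{(i\hbar)^g}{n!}\sum_{a_1+\cdots+a_n=0}\int_{DR_g(0,a_1,\ldots,a_n)}\Lambda\Big(\frac{-\eps^2}{i\hbar}\Big)\psi_1^d\,c_{g,n+1}(e_\alpha\otimes p_{a_1}\otimes\cdots\otimes p_{a_n}),
\end{equation}
where $\Lambda(s)=\sum_js^j\lambda_j$. The cycle $DR_g(a_1,\ldots,a_n)$ is an even polynomial in the $a_j$, by Pixton's formula \cite{JPPZ17} and its polynomiality \cite{Spe24}. Therefore the Hamiltonians are local and fixed by $\sigma$.

\begin{theorem}[\cite{BR16}]\label{thm:BR}
The bracket of two local elements is local. For all indices, $\{\oG_{\alpha,p},\oG_{\beta,q}\}=0$.
\end{theorem}

The $(g,n)$ term of \eqref{eq:G} has weight $2g+n$ and is an integral over a cycle of complex dimension $2g-2+n$. So $\oG_{\alpha,d}$ has only terms of weight at least $d+2$. Consequently the substitution $T_{\alpha,d}\mapsto\oG_{\alpha,d}$ defines a homomorphism
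\begin{equation}\label{eq:free}
\Bbbk[[T_{\alpha,d}\,:\,1\le\alpha\le N,\ d\ge-1]]\longrightarrow(\cW_0,\star).
\end{equation}
On the left, arbitrary infinite sums of monomials are allowed. We denote the image by $\cA$.

\subsection{Leading parts}

Order the triples $(l,j,n)$ lexicographically by $(l+2j+n,\,j,\,l)$. Each triple has finitely many predecessors. For $f\ne0$, the first triple with $f_{l,j,n}\ne0$ is the \emph{position} of $f$, and $\ini f:=f_{l,j,n}$ is its \emph{leading part}. In a $\star$-product, the positions add and the leading parts multiply. The first component of $\{f,g\}$ that can be nonzero is $\{\ini f,\ini g\}_0$. Hence
\begin{equation}\label{eq:in}
\{f,g\}=0\quad\Longrightarrow\quad\{\ini f,\ini g\}_0=0 .
\end{equation}
Since $\int_{\oM_{0,d+3}}\psi_1^d=1$, the Hamiltonian $\oG_{\alpha,d}$ has position $(0,0,d+2)$ and
\[
\ini\oG_{\alpha,d}=I_{\alpha,d+2},\qquad\text{where}\quad I_{\alpha,m}:=\frac1{m!}\int\eta(e_\alpha,u^m)\,dx,\quad m\ge1 .
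\]
Here $u^m$ is a power in the algebra $V$.

\begin{lemma}\label{lem:lift}
Let $Z\subset\cW$ be a linear subspace containing $\cA$. If the leading part of every nonzero element of $Z$ is a polynomial in the $I_{\alpha,m}$, then $Z=\cA$.
\end{lemma}

\begin{proof}
Let $f\in Z$ have position $(l,j,n)$ and leading part $P(I_{\alpha,m})$. We can take $P$ homogeneous of degree $n$, with $\deg I_{\alpha,m}=m$. Then $f-\eps^l\hbar^jP(\oG_{\alpha,m-2})$ lies in $Z$ and is zero or has a later position. Iterating, we write $f$ as a series in the image of \eqref{eq:free}.
\end{proof}

\section{Maximal commutativity}\label{sec:max}

In this section the CohFT is arbitrary.

\subsection{Main Lemma}

Consider the slice
\[
\Sigma:=\{p_1=e_1,\ p_k=0\text{ for }k\ge2\},\qquad\text{on which}\quad u=z+p_0+p_{-1}z^{-1}+\cdots .
\]
On $\Sigma$ we have
\begin{equation}\label{eq:slice}
I_{\alpha,m}=\frac{\eta(e_\alpha,p_{1-m})}{(m-1)!}+(\text{a polynomial in }p_0,\ldots,p_{2-m}).
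\end{equation}
So the restrictions of the $I_{\alpha,m}$ with $m\le n$ freely generate $\C[p^*_0,\ldots,p^*_{1-n}]$. In particular, the $I_{\alpha,m}$ are algebraically independent.

\begin{lemma}\label{lem:main}
Let $f\in\cP$ be homogeneous of degree $n$ and commute with all $I_{\alpha,m}$. Then $f$ is a polynomial in the $I_{\alpha,m}$ with $m\le n$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. The operator $\{\cdot,I_{1,2}\}_0$ multiplies a monomial by $i$ times its momentum, so $f$ has momentum zero. Let $U_M$ be the space of $V$-valued Laurent polynomials $\sum_{|k|\le M}p_kz^k$, and fix $M\ge n$. Then $f$ is a polynomial function on $U_M$. At $u\in U_M$ its gradient
\[
\nabla f(u):=\sum_k\eta^{\alpha\beta}\frac{\d f}{\d p^\beta_{-k}}(u)\,e_\alpha z^k
\]
lies in $U_{(n-1)M}$. We have $\{f,g\}_0=\int\eta(\nabla f,\d_x\nabla g)dx$ and $\nabla I_{\alpha,m+1}=e_\alpha u^m/m!$. So the hypothesis says that $\nabla f(u)$ belongs to
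\[
S(u):=\Big\{\phi\in U_{(n-1)M}\ :\ \int\phi\,\d_x(u^m)\,dx=0\text{ in $V$ for all }m\ge1\Big\}.
\]
This space contains $S'(u):=\operatorname{span}\{e_\alpha u^j:1\le\alpha\le N,\ 0\le j\le n-1\}$.

Take $u_*=(z+z^{-M})e_1$. Every $\phi\in S(u_*)$ can be written as $P(u_*)+\phi_-$, where $P$ is a polynomial with coefficients in $V$ and $\phi_-\in z^{-1}V[z^{-1}]$. The remainder $\phi_-$ satisfies the same equations as $\phi$. If $cz^{-m}$ were its highest nonzero term, we would get $\int\phi_-\d_x(u_*^m)dx=imc\ne0$. Hence $\phi=P(u_*)$, and the lowest power of $z$ shows that $\deg P\le n-1$. Thus $S(u_*)=S'(u_*)$, and this space has dimension $Nn$.

By semicontinuity of ranks, $\dim S(u)\le Nn\le\dim S'(u)$ on a Zariski neighbourhood of $u_*$ in $U_M$. On this neighbourhood $S(u)=S'(u)$, so $df$ is a linear combination of the $dI_{\alpha,m}$, $m\le n$. Write $I$ for this collection of $Nn$ functions, which are algebraically independent on $U_M$ by \eqref{eq:slice}. By the Jacobian criterion, $R(I,f)=0$ on $U_M$ for an irreducible polynomial $R(T,Y)$ of positive degree in $Y$.

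Now restrict to $\Sigma_n:=\Sigma\cap\{p_k=0\text{ for }k\le-n\}\subset U_M$. By \eqref{eq:slice}, the functions $I$ are polynomial coordinates on $\Sigma_n$. So $f|_{\Sigma_n}=Q(I)$ for a polynomial $Q$ independent of $M$, and $R(T,Q(T))=0$. As $R$ is irreducible, it is a constant multiple of $Y-Q(T)$. Therefore $f=Q(I)$ on $U_M$ for every $M\ge n$.
\end{proof}

The equations defining $S(u)$ are a version, with coefficients in an algebra, of the moment problem for Laurent polynomials \cite{Pak13}. The choice of $u_*$ lets us avoid monodromy arguments.

\subsection{Maximality}

\begin{theorem}\label{thm:max}
For every CohFT, and in each of the four settings, the homomorphism \eqref{eq:free} is injective and
\[
Z\big(\{\oG_{\alpha,d}\}_{1\le\alpha\le N,\ d\ge-1}\big)=\cA .
\]
In particular, $\cA$ is a maximal commutative subalgebra of $\cW$.
\end{theorem}

\begin{proof}
The monomials in the $I_{\alpha,m}$ are linearly independent. So the image of a nonzero series has a nonzero component at the first position that occurs among its terms. This proves injectivity. The centralizer contains $\cA$ by Theorem \ref{thm:BR}. By \eqref{eq:in} and Lemma \ref{lem:main}, the leading parts of its elements are polynomials in the $I_{\alpha,m}$. Lemma \ref{lem:lift} finishes the proof.
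\end{proof}

\subsection{The Fock space}

In this subsection we work in one of the two quantum settings. Let $\cO:=\Bbbk[[p_0^*]]$, and let $\cF_n$ be the free $\cO$-module on the monomials of momentum $-n$ in the variables $p^*_{k<0}$. The algebra $\cW_0$ acts on $\cF_n$ by normally ordered operators, with $p^\alpha_k$ acting as $i\hbar k\,\eta^{\alpha\beta}\d/\d p^\beta_{-k}$ for $k>0$. Let $\cA_n\subset\End_\cO\cF_n$ be the $\cO$-algebra generated by the Hamiltonians, and put $\Omega:=\eta(e_1,p_{-1})$.

\begin{theorem}\label{thm:fock}
For every CohFT and every $n\ge0$ we have $\hbar^n\cF_n\subset\cA_n\Omega^n$. Moreover, let $\cO\to\mathbb F$ be a homomorphism to a field in which $\hbar\ne0$. Then the Hamiltonians generate a maximal commutative subalgebra of $\End(\cF_n\otimes\mathbb F)$, of dimension $\operatorname{rk}\cF_n$, and their nonzero joint eigenspaces are one-dimensional.
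\end{theorem}

\begin{proof}
Give $p^\alpha_{-k}$ degree $k+1$ for $k\ge0$. A series of momentum zero and degree $m$ restricts on $\Sigma$ to a polynomial of degree $m$ in this sense. By \eqref{eq:slice}, the monomials in the $I_{\alpha,m}$ restrict to a homogeneous basis of $\C[p^*_{k\le0}]$. Induction on the position, as in Lemma \ref{lem:lift}, now shows that restriction to $\Sigma$ maps $\cA$ onto $\Bbbk[[p^*_{k\le0}]]$.

Given a basis monomial $w\in\cF_n$, choose $f\in\cA$ with $f|_\Sigma=w$. On the vector $e^{\Omega/i\hbar}$, the operator $p_k^\alpha$ with $k>0$ acts as $\delta_{k,1}\delta^\alpha_1$. Hence $fe^{\Omega/i\hbar}=we^{\Omega/i\hbar}$. Taking the part of momentum $-n$, we get
\[
f\,\Omega^n=n!\,(i\hbar)^nw .
\]
An element of weight $m$ acts on $\cF_n$ by a matrix with entries of weight at least $m-n$. So the operator $f$ lies in the closure of $\cA_n$ in the adic topology of the Noetherian local ring $\cO$. Submodules of $\End_\cO\cF_n$ are closed by Krull's theorem, and the first claim follows.

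Over $\mathbb F$, the vector $\Omega^n$ is cyclic. A commutative algebra of operators with a cyclic vector is its own commutant, and its dimension is that of the space. Finally, $\cF_n\otimes\mathbb F$ carries a nondegenerate symmetric form for which the adjoint of $f\in\cW_0$ is $\sigma f$. The Hamiltonians are self-adjoint. So a joint eigenvector orthogonal to $\Omega^n$ is orthogonal to everything and vanishes. Pairing with $\Omega^n$ is therefore injective on each joint eigenspace.
\end{proof}

\section{Integrals of motion of a single Hamiltonian}\label{sec:single}

\subsection{Local and multilocal integrals}

\begin{theorem}\label{thm:local}
Consider any CohFT, any of the four settings, and any $d\ge1$. Let $f\in\cW$ commute with $\oG_{1,d}$.
\begin{enumerate}
\item If $f$ is local, then it is a possibly infinite $\Bbbk$-linear combination of $1$ and the Hamiltonians.
\item If $f$ is multilocal, then $f\in\cA$.
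\end{enumerate}
\end{theorem}

Let $X:=d!\,\{\cdot,I_{1,d+2}\}_0$. This is the derivation given by the flow $Xu=u^du_x$. Let $\cI\subset\cL$ be the span of the $I_{\alpha,m}$.

\begin{lemma}\label{lem:local}
The kernel of $X$ on $\cL$ is $\cI$.
\end{lemma}

\begin{proof}
Clearly $X\cI=0$. Let $f\in\cL$ satisfy $Xf=0$. Its variational gradient $\phi$ is a $V$-valued polynomial in the jet variables. Taking the variational derivative of $\int\eta(\phi,u^du_x)dx=0$, and using the symmetry of the second variation of $f$, we obtain
\begin{equation}\label{eq:transport}
X\phi=u^d\,\d_x\phi .
\end{equation}
Every $P(u)$, where $P$ is a polynomial with coefficients in $V$, solves \eqref{eq:transport} and is the gradient of an element of $\cI$.

Write $u=ye_1+w$, with $w$ in the span of $e_2,\ldots,e_N$. Subtracting a suitable $P(u)$, we may assume that $\phi$ vanishes when $w$, its derivatives and the derivatives of $y$ are set to zero. We must show that $\phi=0$. Suppose not, and let $\phi'$ be its part of lowest degree in the variables $w^\alpha_k$.

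Put $r:=y^d$ and $r_k:=\d_x^kr$. Up to terms that raise the degree in $w$, the derivation $X$ equals the evolutionary derivation $X'$ with $X'y=ry_x$ and $X'w=\d_x(rw)$. Hence $Y\phi'=0$, where $Y:=X'-r\d_x$. After inverting $y$, we may use $y,r_1,r_2,\ldots$ and the $w_k^\alpha$ as coordinates. Since $X'r=rr_1$, we have
\[
Yy=0,\qquad Yr_1=r_1^2,\qquad Yr_k=(k+1)r_1r_k+\cdots\ \ (k\ge2),\qquad Yw_k=(k+1)r_1w_k+\cdots\ \ (k\ge0),
\]
where the omitted terms do not involve $r_1$. So $Y=r_1E+Y'$, where $Y'$ preserves the degree in $r_1$, and $E$ is a grading operator for which $y$ has degree zero and all other coordinates have positive degree.

The part of $\phi'$ of top degree in $r_1$ is killed by $E$, so it depends on $y$ only. This top degree is then zero, and $\phi'$ itself depends on $y$ only. This contradicts the normalization of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
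If $f\ne0$ is local, then $\ini f\in\C\oplus\cI$ by \eqref{eq:in} and Lemma \ref{lem:local}. The subtraction procedure of Lemma \ref{lem:lift} gives (1).

For (2), we first check that multiplication $\Sym\cL\to\cP$ is injective. For a set partition $\pi$ of $\{1,\ldots,n\}$, let $L_\pi\subset\Z^n$ be the lattice of vectors with zero sum in each block. The degree $n$ part of $\Sym\cL$ is the space of $S_n$-invariant families $(P_\pi)$ of polynomial maps $P_\pi\colon L_\pi\to(V^*)^{\otimes n}$. Up to a normalizing factor, the coefficients of its image in $\cP$ are given by the function $\sum_\pi P_\pi$ on $\Z^n$, each term being extended by zero. The lattices $L_\pi$ span distinct subspaces. Choose $\pi$ of maximal rank with $P_\pi\ne0$, and evaluate at a generic point of $L_\pi$. This shows that the sum is nonzero.

Choose an ordered homogeneous basis of $\cL$. Brackets of local elements are local. So each weight component of a multilocal element is a finite linear combination of terms $\eps^l\hbar^jf_1\star\cdots\star f_m$, with $f_1\le\cdots\le f_m$ in this basis. By the injectivity just proved, no cancellation occurs at the first position. Thus the leading part of a multilocal element lies in $\Sym\cL$.

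It remains to compute the kernel of $X$ on $\Sym\cL$. The elements of $X\cL$ vanish at constant loops $u=p_0$, while no nonzero element of $\cI$ does. So $\cL=\cI\oplus\cL'$ for a graded subspace $\cL'\supset X\cL$. On $\cL'$ the operator $X$ is injective and raises the degree, so $\cL'$ is a free $\C[X]$-module. Then $(\cL')^{\otimes m}$ is free over $\C[X_1,\ldots,X_m]$, and $X$ acts on it as $X_1+\cdots+X_m$. This action is injective for $m\ge1$. Hence the kernel of $X$ on $\Sym\cI\otimes\Sym\cL'$ is $\Sym\cI$. Now apply Lemma \ref{lem:lift} to the space of multilocal elements commuting with $\oG_{1,d}$.
\end{proof}

\subsection{Genuinely nonlinear Hamiltonians}

Write $t=t^\alpha e_\alpha$ for $p_0$. Let $\K$ be an algebraic closure of the fraction field of $\C[[t^*]]$. The derivations $\d/\d t^\alpha$ extend uniquely to $\K$. For a function $h(t)$, we regard $h''$ and $h'''$ as symmetric multilinear forms on $V\otimes\K$. Let
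\[
F(t):=\sum_{n\ge3}\frac1{n!}\int_{\oM_{0,n}}c_{0,n}(t^{\otimes n}),\qquad\eta(a\circ b,c):=F'''(a,b,c).
\]
The CohFT is \emph{generically semisimple} if the algebra $(V\otimes\K,\circ)$ is semisimple. We assume this until the end of the section. There is then an orthonormal basis $\xi_1,\ldots,\xi_N$ of $V\otimes\K$ with
\[
\xi_r\circ\xi_s=\delta_{rs}\mu_r\xi_r,\qquad\mu_r\in\K^*.
\]
The characters of this algebra are $\chi_r(a)=\mu_r\eta(a,\xi_r)$.

At $\eps=\hbar=0$ we have $\oG_{\alpha,d}=\int g_{\alpha,d}(u)dx$ for a power series $g_{\alpha,d}$. Put $R:=t^\alpha\d/\d t^\alpha$. The genus zero topological recursion, string and dilaton equations (see \cite{Dub96}) give, for $d\ge0$,
\begin{equation}\label{eq:genus0}
g''_{\alpha,d}(a,b)=\eta(\nabla g_{\alpha,d-1}\circ a,b),\qquad\frac{\d g_{\alpha,d+1}}{\d t^1}=g_{\alpha,d},\qquad g_{\alpha,0}=\frac{\d F}{\d t^\alpha},\qquad g_{1,1}=(R-2)F .
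\end{equation}

Let $\oH=\sum_dc^{\alpha,d}\oG_{\alpha,d}$ with complex coefficients, and $h=\sum_dc^{\alpha,d}g_{\alpha,d}$. By \eqref{eq:genus0}, $h''(\xi_r,\xi_s)=\omega_r\delta_{rs}$ for some $\omega_r\in\K$. These are the characteristic velocities of the dispersionless flow. We call $\oH$ \emph{genuinely nonlinear} if
\[
\kappa_r:=h'''(\xi_r,\xi_r,\xi_r)\ne0\quad\text{in $\K$ for all }r .
\]
By \eqref{eq:third} below, $\kappa_r$ is the derivative of $\omega_r$ along $\xi_r$. So this is Lax's condition, imposed at the generic point.

\begin{lemma}\label{lem:frob}
\begin{enumerate}
\item If $q,r,s$ are distinct, then $h'''(\xi_q,\xi_r,\xi_s)=0$.
\item If $\oH$ is genuinely nonlinear, then $\omega_1,\ldots,\omega_N$ are pairwise distinct.
\item For every $d\ge1$, the Hamiltonian $\oG_{1,d}$ is genuinely nonlinear.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\d_q$ be the derivative along $\xi_q$, and put $\gamma_{qrs}:=\eta(\d_q\xi_r,\xi_s)=-\gamma_{qsr}$. Differentiating $h''(\xi_r,\xi_s)=\omega_r\delta_{rs}$ gives
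\begin{equation}\label{eq:third}
h'''(\xi_q,\xi_r,\xi_s)=\delta_{rs}\,\d_q\omega_r+(\omega_r-\omega_s)\gamma_{qrs}.
\end{equation}

(1) For $h=g_{\alpha,0}$ we have $\omega_r=\chi_r(e_\alpha)$. The symmetry of $h'''$ then gives $(\chi_r-\chi_s)\gamma_{qrs}=(\chi_r-\chi_q)\gamma_{srq}$. Characters are linearly independent, so $\gamma_{qrs}=0$. Now use \eqref{eq:third} for the given $h$.

(2) If $\omega_r=\omega_s$ with $r\ne s$, then
\[
\kappa_r=\d_r\omega_r=\d_r\omega_s=h'''(\xi_r,\xi_s,\xi_s)=h'''(\xi_s,\xi_r,\xi_s)=(\omega_r-\omega_s)\gamma_{srs}=0 .
\]

(3) Let $d=1$, so that $h'''=(R+1)F'''$. We have $F'''(\xi_r,\xi_r,\xi_r)=\mu_r$ and $F'''(R\xi_r,\xi_r,\xi_r)=\mu_r\eta(R\xi_r,\xi_r)=0$. Hence $\kappa_r=(R+1)\mu_r$.

The $\chi_r(e_\alpha)$ are eigenvalues of matrices over $\C[[t^*]]$, and $\mu_r^2=\eta^{\alpha\beta}\chi_r(e_\alpha)\chi_r(e_\beta)$. So $\mu_r$ is integral over the normal domain $\C[[t^*]]$. Suppose $R\mu_r=-\mu_r$. Then all the conjugates of $\mu_r$ satisfy the same equation. If there are $m$ of them, their product is a nonzero power series $\nu$ with $R\nu=-m\nu$. This is impossible, so $\kappa_r\ne0$.

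Finally, $F'''$ does not depend on $t^1$, and so neither do the $\xi_r$. By \eqref{eq:genus0}, the operator $(\d/\d t^1)^{d-1}$ takes the coefficient $\kappa_r$ of $\oG_{1,d}$ to that of $\oG_{1,1}$, which is nonzero.
\end{proof}

\subsection{Arbitrary integrals}

\begin{theorem}\label{thm:single}
Consider a generically semisimple CohFT in one of the settings $\mathrm{qDR}$, $\mathrm{qDR}_{\eps=0}$, $\mathrm{DR}$. If $\oH$ is genuinely nonlinear, then $Z(\oH)=\cA$. In particular,
\[
Z(\oG_{1,d})=\cA\qquad\text{for every }d\ge1 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: expansion of $\oH$.} The variables $t=p_0$ are central. So we can regard an element of fixed momentum as a series over $\K$ in $\eps$, $\hbar$ and the variables $v^r_a$ defined by $p_a=\sum_rv_a^r\xi_r$, $a\ne0$. They satisfy $\{v^r_a,v^s_b\}=ia\,\delta^{rs}\delta_{a+b,0}$, and $\sigma v^r_a=v^r_{-a}$. Put
\[
J^r_a:=v^r_{-a}v^r_a,\qquad C_r:=\frac16\sum_{a+b+c=0}v^r_av^r_bv^r_c .
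\]
Here and in the appendices, the subscripts of the $v$-variables are nonzero.

Grade these series by $\deg v^r_a=2$, $\deg\eps=1$, $\deg\hbar=4$, with $\K$ in degree zero. The bracket has degree $-4$. Since $\oH$ has momentum zero, it has no terms linear in $v$. Up to central terms,
\[
\oH=Q+(C+\eps^2B)+(\text{terms of degree}\ge8),
\]
where
\begin{gather*}
Q=\sum_r\omega_r\sum_{a>0}J^r_a,\qquad C=\frac16\sum_{\substack{a+b+c=0\\abc\ne0}}h'''(p_a,p_b,p_c),\\
B=-\frac1{24}\sum_{a\ne0}a^2\sum_{q,s}h'''(p_a,\xi_q,\xi_s)\,F'''(p_{-a},\xi_q,\xi_s).
\end{gather*}
The terms $Q$ and $C$ come from the Taylor expansion of $\int h(u)dx$ at $u=t$. The term $B$ comes from genus one (compare \cite{BDGR18}). By \eqref{eq:G}, the contribution of $\oG_{\alpha,d}$ to it is
\[
-\frac12\sum_{a\ne0}\sum_{m\ge0}\frac1{m!}\int_{DR_1(0,a,-a,0,\ldots,0)}\lambda_1\psi_1^d\,c_{1,m+3}(e_\alpha\otimes p_a\otimes p_{-a}\otimes t^{\otimes m}).
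\]
The class $\lambda_1DR_1(0,a,-a,0,\ldots,0)$ is pulled back from $\oM_{1,2}$. There $DR_1(a,-a)=\frac{a^2}2(\psi_1+\psi_2)-\lambda_1$, so $\lambda_1DR_1(a,-a)$ is $a^2/24$ times the class of a point. Represent this class by gluing two three-pointed rational curves, each with one marking, along two nodes. Its pullback is the sum over all ways to distribute the other markings between the two components. The component carrying the first marking gives $h'''$ and the other gives $F'''$. The two choices of this component contribute equally after summing over $a$. This proves the formula for $B$.

\emph{Step 2: resonant terms.} The operator $\{\cdot,Q\}$ multiplies the monomial $\prod_jv^{r_j}_{a_j}$ by $i\sum_j\omega_{r_j}a_j$. Call the monomial resonant if this frequency is zero. Frequencies add under the bracket.

By Lemma \ref{lem:frob}(1), $C$ has no monomials with three distinct upper indices. For $r\ne s$, the monomials $v^r_av^r_bv^s_c$ and $v^r_{-c}v^s_c$ of momentum zero have frequency $i(\omega_s-\omega_r)c$. This is nonzero by Lemma \ref{lem:frob}(2). So the resonant part of $C+\eps^2B$ is
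\[
H^{\mathrm{res}}:=\sum_r\kappa_r\Big(C_r-\frac{\eps^2\mu_r}{12}\sum_{a>0}a^2J^r_a\Big).
\]

Let $f\in Z(\oH)$ be nonzero and of fixed momentum. Write $f=f_n+f_{n+1}+\cdots$ in our grading, with $f_n\ne0$. Then
\[
\{f_n,Q\}=0,\qquad\{f_n,C+\eps^2B\}+\{f_{n+2},Q\}=0 .
\]
So $f_n$ is resonant, and the resonant part of the second equation is
\begin{equation}\label{eq:res}
\{f_n,H^{\mathrm{res}}\}=0 .
\end{equation}

\emph{Step 3: $f$ has momentum zero and $\sigma f\ne-f$.} In the two quantum settings, let $\tilde f$ be the coefficient of the lowest power of $\eps$ in $f_n$, evaluated at $i\hbar=1$. By homogeneity, $\tilde f$ is nonzero and has bounded degree in $v$. By \eqref{eq:res}, it commutes with $\sum_r\kappa_rC_r$. Lemma \ref{lem:cutjoin} shows that $\tilde f$ has momentum zero and is fixed by $\sigma$.

In the setting $\mathrm{DR}$, put $\eps=1$ in \eqref{eq:res}, and let $\tilde f$ be the part of $f_n|_{\eps=1}\ne0$ of lowest degree in $v$. By Lemma \ref{lem:kdv}, $\tilde f$ is a series in the $J^r_a$. So again it has momentum zero and is fixed by $\sigma$.

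In each case $\tilde f$ has the same momentum as $f$, and $\sigma f=-f$ would imply $\sigma\tilde f=-\tilde f$. This proves the claim.

\emph{Step 4: conclusion.} By Step 3, $Z(\oH)\subset\cW_0$, and $Z(\oH)$ has no nonzero element that is odd under $\sigma$. Since $\sigma\oH=\oH$, this centralizer is stable under $\sigma$. So all its elements are fixed by $\sigma$.

Let $f\in Z(\oH)$. By Theorem \ref{thm:BR} and the Jacobi identity, $\{f,\oG_{\alpha,d}\}\in Z(\oH)$. By \eqref{eq:sigma} this bracket is odd, so it vanishes. Theorem \ref{thm:max} gives $f\in\cA$. The last statement follows from Lemma \ref{lem:frob}(3).
\end{proof}

\begin{remark}
Theorem \ref{thm:single} is not a statement about simple spectrum. For the direct sum of two copies of the trivial CohFT, $\oG_{1,1}$ has multiple eigenvalues on the Fock space: one can exchange the states of the two bosons whenever their energies agree. The theorem says that the resulting extra symmetries do not come from $\cW$.
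\end{remark}

\section{Examples}\label{sec:examples}

\subsection{KdV, Intermediate Long Wave, Toda and $r$-spin hierarchies}

Every CohFT of rank one is semisimple. Theorem \ref{thm:single} therefore applies to $\oG_{1,1}$ for the quantum KdV and Intermediate Long Wave hierarchies of \cite{BR16}. For $r\ge3$, Witten's $r$-spin theory is not semisimple at the origin, but it is generically semisimple, so the theorem applies to it too.

For a primary Hamiltonian $\oG_{\alpha,0}$, the computation in Lemma \ref{lem:frob}(3), with $\d/\d t^\alpha$ in place of $R$, gives $\kappa_r=\d\mu_r/\d t^\alpha$. Take the Gromov--Witten theory of $\C\mathbb P^1$, with a nonzero value $q$ of the Novikov variable and with point class $e_2$. Then $\mu_r^2=\pm2\sqrt q\,e^{t^2/2}$, so $\d\mu_r/\d t^2=\mu_r/4\ne0$. Thus the integrals of motion of the quantum Toda Hamiltonian $\oG_{2,0}$ are exactly the power series in the Hamiltonians of the extended hierarchy.

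\subsection{Topological field theories}

Suppose that all the classes $c_{g,n}$ have degree zero. Then
\[
c_{g,n}(a_1\otimes\cdots\otimes a_n)=\eta(\mathsf e^g,a_1\cdots a_n),\qquad\mathsf e:=\eta^{\alpha\beta}e_\alpha e_\beta .
\]
Such a theory is generically semisimple if and only if the algebra $V$ is semisimple.

\begin{theorem}\label{thm:sharp}
For a topological field theory, in any of the four settings, the following are equivalent:
\begin{enumerate}
\item $Z(\oG_{1,1})=\cA$;
\item $Z(S)=\cA$ for some finite subset $S\subset\cA$;
\item the algebra $V$ is semisimple and the setting is not $\mathrm{DR}_{\eps=0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:single} shows that (3) implies (1), and (1) clearly implies (2). Suppose that (3) fails.

Choose a character $\chi=\eta(\zeta,\cdot)$ of $V$. Then $\zeta a=\chi(a)\zeta$ for all $a\in V$. If $V$ is not semisimple, take for $\chi$ the character of a local factor of dimension at least two. In that case $\zeta$ lies in this factor and annihilates its nonzero maximal ideal. Hence
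\begin{equation}\label{eq:null}
\chi(\zeta)=0,\qquad\chi(\mathsf e)=\eta(\zeta,\zeta)=\chi(\zeta)=0 .
\end{equation}

Put $y:=\chi(u)=\sum_ky_kz^k$ and $M_m:=\int y^mdx$. Let $X_d$ be the derivation given by the flow $X_dy=\d_x(y^{d+1})$. For every series $f$ of momentum zero in the $y_k$, we claim that
\begin{equation}\label{eq:hopf}
\{f,\oG_{\alpha,d}\}=\frac{\chi(e_\alpha)}{(d+1)!}X_df,\qquad\zeta^\alpha\oG_{\alpha,m-2}=\frac{M_m}{m!}.
\end{equation}
In the setting $\mathrm{DR}_{\eps=0}$ this is clear, since $\oG_{\alpha,d}=I_{\alpha,d+2}$. In the other settings $V$ is not semisimple, and we use \eqref{eq:null}. In a $\star$-product with $f$, the other factor is differentiated only in the direction of $\zeta$. We have $c_{g,n+1}(\zeta\otimes a_1\otimes\cdots\otimes a_n)=\chi(\mathsf e)^g\prod_j\chi(a_j)$. So a correlator containing $\zeta$ vanishes unless $g=0$ and $\zeta$ occurs only once. This reduces \eqref{eq:hopf} to the previous case.

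The $M_m$ are thus algebraically independent elements of $\cA$. Their $\star$-products are ordinary products. For $j\ge2$, define
\[
\Theta_j:=\int y^j\,\d_x^{-1}(y-y_0)\,dx\in\cW_0,\qquad\text{where }\ \d_x^{-1}z^k:=\frac{z^k}{ik}\ \text{ for }k\ne0 .
\]
These are bilocal functionals, of the kind used to generate long-range deformations in \cite{BBL09}. For $d\ge0$ we have $X_d(y^j)=\frac{j(d+1)}{j+d}\d_x(y^{j+d})$. Integration by parts gives
\begin{equation}\label{eq:angle}
X_d\Theta_j=-\frac{d(j-1)}{j+d}M_{j+d+1}+\frac{j(d+1)}{j+d}M_1M_{j+d}-M_jM_{d+1}.
\end{equation}
By \eqref{eq:hopf} and \eqref{eq:angle}, the derivations $\{\Theta_j,\cdot\}$ preserve $\cA$.

Let $S=\{b_1,\ldots,b_m\}\subset\cA$. By Theorem \ref{thm:max}, $\cA$ is an integral domain. So the $m$ linear equations
\[
\sum_{j=2}^{m+2}c_j\star\{\Theta_j,b_l\}=0,\qquad1\le l\le m,
\]
have a nonzero solution $(c_2,\ldots,c_{m+2})\in\cA^{m+1}$. Then $f:=\sum_jc_j\star\Theta_j$ lies in $Z(S)$.

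The matrix $(X_d\Theta_j)$, with $1\le d\le m+1$ and $2\le j\le m+2$, has nonzero determinant. Indeed, set $M_{m+4}=1$ and all other $M_k=0$ in \eqref{eq:angle}; the matrix becomes anti-diagonal with nonzero anti-diagonal entries. Hence $\{f,\oG_{1,d}\}\ne0$ for some $d$, and $f\notin\cA$. So (2) fails.
\end{proof}

\begin{remark}
In the non-semisimple case the proof uses only a vector $\zeta$ with $\eta(\zeta,\zeta)=0$, $\eta(\zeta,e_1)=1$ and $c_{g,n+1}(\zeta\otimes a_1\otimes\cdots\otimes a_n)=\delta_{g,0}\prod_j\eta(\zeta,a_j)$. The point class in the Gromov--Witten theory of a K3 surface is such a vector, because the classes of nonzero degree vanish and $\lambda_g^2=0$ for $g>0$. So no finite subset of $\cA$ has centralizer $\cA$ for that theory either.
\end{remark}

\appendix

\section{Sums of cut-and-join operators}

Let $\K$ be a field of characteristic zero, and use the notation of Theorem \ref{thm:single} with $i\hbar=1$. Series of fixed momentum in the $v^r_a$ act faithfully, as normally ordered operators, on the $N$-th tensor power of the ring of symmetric functions over $\K$. For $k>0$, the operator $v^r_{-k}$ multiplies the $r$-th factor by the $k$-th power sum, and $v^r_k$ is its adjoint. The products of Schur functions $S_\tau$, indexed by $N$-tuples of partitions $\tau=(\tau^1,\ldots,\tau^N)$, form an orthonormal basis. The substitution $\sigma$ corresponds to transposition in this basis.

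For a partition $\tau^r$, let $X(\tau^r):=\{\tau^r_j-j+\frac12:j\ge1\}$. We use two classical facts; see \cite{Mac95} and \cite{Dub16}.
\begin{itemize}
\item For $k\ne0$, the vector $v^r_{-k}S_\tau$ is a signed sum of the $S_\nu$ obtained by moving one element $x\in X(\tau^r)$ to a vacant place $x+k$. This is the Murnaghan--Nakayama rule.
\item The cut-and-join operator $C_r$ acts on $S_\tau$ with eigenvalue $\frac12\sum_j\big((\tau^r_j-j+\frac12)^2-(-j+\frac12)^2\big)$. So moving an element $x$ to $x'$ changes the eigenvalue by $\frac12(x'^2-x^2)$.
\end{itemize}

\begin{lemma}\label{lem:cutjoin}
Let $\kappa_1,\ldots,\kappa_N\in\K^*$. Let $f$ be a series of fixed momentum and of degree at most $n$ in the $v^r_a$, commuting with $\sum_r\kappa_rC_r$. Then $f$ is diagonal in the basis $S_\tau$. In particular, if $f\ne0$, then it has momentum zero and $\sigma f=f$.
\end{lemma}

\begin{proof}
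Suppose that $\langle S_\rho,fS_\tau\rangle\ne0$ and $\rho^r\ne\tau^r$ for some $r$. Choose $x\in X(\rho^r)\setminus X(\tau^r)$. Choose an integer $b\ge1$ such that both sets contain all half-integers below $-b$ and none above $b$. Then $|x|<b$. Fix an integer $k>2(n+1)b$.

For $m\ge0$, let $\rho(m)$ be obtained from $\rho$ by moving $x$ to $x+mk$. All vacant places of $X(\rho(m)^r)$ lie above $-b$, and all its elements except $x+mk$ lie below $b$. Hence $v^r_kS_{\rho(m)}=\pm S_{\rho(m-1)}$ for $m\ge1$.

The operator $\ad v^r_{-k}$ lowers the degree in $v$, so $(\ad v^r_{-k})^{n+1}f=0$. Taking the matrix element between $S_{\rho(n+1)}$ and $S_\tau$, we get
\begin{equation}\label{eq:binom}
\sum_{m=0}^{n+1}\pm\binom{n+1}m\big\langle S_{\rho(m)},f\,(v^r_{-k})^mS_\tau\big\rangle=0 .
\end{equation}
We show that the terms with $m\ge1$ vanish. A basis vector $S_\nu$ occurring in $(v^r_{-k})^mS_\tau$ is obtained by moving distinct elements $x_1,\ldots,x_l\in X(\tau^r)$ by $m_1k,\ldots,m_lk$, where $m_j\ge1$ and $\sum_jm_j=m$.

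Suppose $\langle S_{\rho(m)},fS_\nu\rangle\ne0$. Then $\sum_s\kappa_sC_s$ has the same eigenvalue on $S_{\rho(m)}$ and $S_\nu$. It also has the same eigenvalue on $S_\rho$ and $S_\tau$. Subtracting these two equalities and dividing by $\kappa_rk/2$ gives an equality of rational numbers,
\[
\Big(m^2-\sum_jm_j^2\Big)k=2\sum_jm_j(x_j-x).
\]
The right-hand side is less than $4mb<2k$. For $l\ge2$ the left-hand side is at least $2k$, so $l=1$. But then $x_1=x$, which contradicts $x\notin X(\tau^r)$.

So \eqref{eq:binom} reduces to $\langle S_\rho,fS_\tau\rangle=0$, a contradiction.
\end{proof}

\section{Uncoupled KdV equations}

Here $\hbar=0$ and $\K$ is a field containing $\C$. The computation below is the fourth order Birkhoff normal form of KdV \cite{KP03}. Using its nondegeneracy to restrict first integrals is an idea that goes back to Poincar\'e; see \cite{ZS88} for wave systems.

\begin{lemma}\label{lem:kdv}
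Let $\beta_r,\kappa_r\in\K^*$, and let
\[
H=H_2+H_3,\qquad H_2=\sum_r\beta_r\sum_{a>0}a^2J^r_a,\qquad H_3=\sum_r\kappa_rC_r .
\]
If a nonzero series $f$ of fixed momentum commutes with $H$, then its part of lowest degree is a series in the $J^r_a$.
\end{lemma}

\begin{proof}
Let $\Phi$ be homogeneous of degree at least $3$ and of momentum zero. Then $\exp\{\Phi,\cdot\}$ preserves brackets and does not change the part of lowest degree of any series. We use such transformations to normalize $H$. The computation is separate for each $r$, so we drop this index for the moment.

We have $\{v_a,H_2\}=i\beta a^3v_a$, and $a^3+b^3+c^3=3abc$ when $a+b+c=0$. Therefore
\[
\Phi:=\frac{i\kappa}{18\beta}\sum_{a+b+c=0}\frac{v_av_bv_c}{abc}
\]
satisfies $\{\Phi,H_2\}=-H_3$. The transformed Hamiltonian has no cubic part, and its quartic part is
\[
\frac12\{\Phi,H_3\}=-\frac{\kappa^2}{24\beta}\sum_{\substack{a+b+c+d=0\\a+b\ne0}}\frac{v_av_bv_cv_d}{ab}.
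\]
A second transformation removes the monomials with $a^3+b^3+c^3+d^3\ne0$. This sum of cubes equals $3(a+b)(a+c)(a+d)$. So the remaining monomials have $(c,d)=(-a,-b)$ or $(-b,-a)$. Those with $|a|\ne|b|$ cancel under $b\mapsto-b$, and only those with $a=b$ are left.

Restoring the index $r$, we may thus replace $H$ by $H_2+H_4+(\text{terms of degree}\ge5)$, where
\[
H_4=-\sum_r\frac{\kappa_r^2}{12\beta_r}\sum_{a>0}\frac{(J^r_a)^2}{a^2}.
\]
Write the transformed series $f$ as $f_m+f_{m+1}+\cdots$, with $f_m\ne0$. Then
\[
\{f_m,H_2\}=0,\qquad\{f_m,H_4\}+\{f_{m+2},H_2\}=0 .
\]
The \emph{type} $\nu=(\nu^r_a)_{a>0}$ of a monomial is given by its degree in $v^r_a$ minus its degree in $v^r_{-a}$. On series of type $\nu$, the operator $\{\cdot,H_2\}$ is multiplication by a scalar, and $\{\cdot,H_4\}$ is multiplication by
\[
\ell_\nu:=-i\sum_r\sum_{a>0}\frac{\kappa_r^2\,\nu^r_a}{6\beta_r\,a}J^r_a .
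\]
Both operators preserve types. Suppose that $f_m$ has a nonzero component $f_m^\nu$ of type $\nu$. The first equation says that the scalar is zero, and then the second says that $\ell_\nu f_m^\nu=0$. Hence $\ell_\nu=0$, that is, $\nu=0$. So $f_m$ is a series in the $J^r_a$.
\end{proof}

\begin{thebibliography}{KMGZ70}

\bibitem[BBL09]{BBL09} T.~Bargheer, N.~Beisert, F.~Loebbert, \emph{Long-range deformations for integrable spin chains}, J. Phys. A 42 (2009), 285205.

\bibitem[Bur15a]{Bur15a} A.~Buryak, \emph{Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. 336 (2015), 1085--1107.

\bibitem[Bur15b]{Bur15b} A.~Buryak, \emph{Dubrovin--Zhang hierarchy for the Hodge integrals}, Commun. Number Theory Phys. 9 (2015), 239--271.

\bibitem[BDGR18]{BDGR18} A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, P.~Rossi, \emph{Tau-structure for the double ramification hierarchies}, Comm. Math. Phys. 363 (2018), 191--260.

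\bibitem[BDGR20]{BDGR20} A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, P.~Rossi, \emph{Integrable systems of double ramification type}, Int. Math. Res. Not. (2020), arXiv:1609.04059.

\bibitem[BHR26]{BHR26} A.~Buryak, A.~Hernandez Rodriguez, \emph{Quantum hierarchies of the ILW and BO equations and the DR cycles on the moduli spaces of curves}, arXiv:2610.01841.

\bibitem[BR16]{BR16} A.~Buryak, P.~Rossi, \emph{Double ramification cycles and quantum integrable systems}, Lett. Math. Phys. 106 (2016), 289--317, arXiv:1503.03687.

\bibitem[Dub96]{Dub96} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem[Dub16]{Dub16} B.~Dubrovin, \emph{Symplectic field theory of a disk, quantum integrable systems, and Schur polynomials}, Ann. Henri Poincar\'e 17 (2016), 1595--1613.

\bibitem[DZ05]{DZ05} B.~Dubrovin, Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

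\bibitem[EGH00]{EGH00} Y.~Eliashberg, A.~Givental, H.~Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal., Special Volume, Part II (2000), 560--673.

\bibitem[vIR24]{vIR24} J.-W.~van Ittersum, G.~Ruzza, \emph{Quantum KdV hierarchy and shifted symmetric functions}, arXiv:2407.02266.

\bibitem[JPPZ17]{JPPZ17} F.~Janda, R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES 125 (2017), 221--266.

\bibitem[KP03]{KP03} T.~Kappeler, J.~P\"oschel, \emph{KdV \& KAM}, Springer, 2003.

\bibitem[KMGZ70]{KMGZ70} M.~Kruskal, R.~Miura, C.~Gardner, N.~Zabusky, \emph{Korteweg--de Vries equation and generalizations. V. Uniqueness and nonexistence of polynomial conservation laws}, J. Math. Phys. 11 (1970), 952--960.

\bibitem[LQW02]{LQW02} W.-P.~Li, Z.~Qin, W.~Wang, \emph{Vertex algebras and the cohomology ring structure of Hilbert schemes of points on surfaces}, Math. Ann. 324 (2002), 105--133.

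\bibitem[LZ06]{LZ06} S.-Q.~Liu, Y.~Zhang, \emph{On quasi-triviality and integrability of a class of scalar evolutionary PDEs}, J. Geom. Phys. 57 (2006), 101--119.

\bibitem[Mac95]{Mac95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[OP06]{OP06} A.~Okounkov, R.~Pandharipande, \emph{Virasoro constraints for target curves}, Invent. Math. 163 (2006), 47--108.

\bibitem[Pak13]{Pak13} F.~Pakovich, \emph{On rational functions orthogonal to all powers of a given rational function on a curve}, Mosc. Math. J. 13 (2013), 693--731.

\bibitem[RY21]{RY21} G.~Ruzza, D.~Yang, \emph{On the spectral problem of the quantum KdV hierarchy}, J. Phys. A 54 (2021), 374001.

\bibitem[Spe24]{Spe24} P.~Spelier, \emph{Polynomiality of the double ramification cycle}, arXiv:2401.07421.

\bibitem[ZS88]{ZS88} V.~E.~Zakharov, E.~I.~Schulman, \emph{On additional motion invariants of classical Hamiltonian wave systems}, Physica D 29 (1988), 283--320.

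\end{thebibliography}

\end{document}
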